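# A short proof that there are no weak ε-nets for lines and convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong, Goaoc and Holmsen proved that lines and convex sets in $\mathbb R^d$, $d\ge3$, admit no weak ε-nets of bounded size. We give a one-page proof by a direct finite construction. It rests on the fact that a parabola visits fewer than $3m$ cells of an $m\times m$ grid. The construction also determines the number of convex sets needed in a counterexample, up to the base of the exponential.

## 1. The theorem and its known proof

Alon, Bárány, Füredi and Kleitman [1] proved that the convex sets containing an ε-fraction of a finite point set in $\mathbb R^d$ can be pierced by a number of points depending only on ε and $d$. The analogue for lines in $\mathbb R^3$ was conjectured in [2, Conjecture 7.8]. Cheong, Goaoc and Holmsen disproved it.

**Theorem** ([4, Theorem 1]). *For every $d\ge3$, every $0<\varepsilon<1$ and every integer $k$, there are a finite family $F$ of convex sets and a finite set $L$ of lines in general position in $\mathbb R^d$ such that:*

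1. *every member of $F$ meets at least $\varepsilon|L|$ lines of $L$;*
2. *for any $k$ lines in $\mathbb R^d$, some member of $F$ is missed by all of them.*

Our family $F$ will work for every $L$ in a nonempty open set of configurations. So "general position" may mean any condition satisfied by a dense set of configurations.

**The known proof.** The simplest previous proof I know is the original one in [4]. It has four stages.

- Take $L$ in one ruling of the surface $z=xy$. Given a candidate net, classify its lines by how they meet the surface, and build a thin polygon that avoids them. The polygon depends on the net, so this gives an infinite family.
- Extract a finite subfamily. This uses compactness of the set of lines meeting a compact set, together with the De Bruijn–Erdős theorem for hypergraph colourings.
- Use compactness of a space of $k$-tuples of lines to show that the sets can be thickened, so that $L$ can be perturbed.
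- Treat $d>3$ by projecting and thickening again.

The result also appears in the journal article [5]. I have not consulted the text of that version, and all comparisons here are with [4].

**What is new.** We keep the lines of [4] and its idea of thickened thin polygons with vertices on $z=xy$. The new ingredient is a grid of curved cells, fixed in advance, such that any $k$ lines miss an entire cell. As a result, $F$ is finite and consists of open sets from the start. The classification of lines, the De Bruijn–Erdős theorem, both compactness arguments in spaces of lines, and the reduction to $d=3$ all disappear. The proof uses no cited result.

We also obtain the bound $|F|\le 9k^2\binom nk$, where $n=|L|=\lceil k/(1-\varepsilon)\rceil$. The proof in [4] gives no bound on $|F|$.

## 2. The proof

We may assume $k\ge1$. Put
$$n=\lceil k/(1-\varepsilon)\rceil,\qquad m=3k,\qquad N=5n^2 .$$
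Then $n>k$ and $n-k\ge\varepsilon n$. Write $[n]=\{1,\dots,n\}$. Let $x,y,z$ be the first three coordinates of $\mathbb R^d$, and let
$$q=z-xy .$$
For $i\in[n]$ and $s,t\in[m]$, define the following lines, *slabs* and *cells* in $\mathbb R^d$:
$$
\begin{aligned}
\ell_i&=\{(i,\,u,\,iu,\,0,\dots,0):u\in\mathbb R\},\\
S_i&=\{\,|x-i|<\tfrac12\,\},\\
C_{s,t}&=\{\,t<y<t+1,\ \ N^{-s}<q<N^{1-s}\,\}.
\end{aligned}
$$
The slabs are open and pairwise disjoint, and so are the cells.

**Step 1. Any $k$ lines miss some cell.**

Along any line, $y$ is an affine function and $q$ is a polynomial of degree at most 2. So $y$ is monotone, and $q$ reverses direction at most once. Walk along the line and record the cells $C_{s,t}$ it visits. The index $t$ changes at most $m-1$ times, and the index $s$ changes at most $2(m-1)$ times. Hence one line meets fewer than $3m$ cells, and $k$ lines meet fewer than $3km=m^2$ cells.

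**Step 2. The convex sets attached to a cell.**

Fix a cell $C=C_{s,t}$ and put $\sigma=5N^{-s}$. Let $p_i$ be the point of $\ell_i$ with $y=t+\sigma i$. We claim that for every nonempty $B\subseteq[n]$,
$$\operatorname{conv}\{p_i:i\in B\}\ \subseteq\ C\cup\bigcup_{i\in B}S_i. \tag{$*$}$$

At a convex combination $p=\sum_{i\in B}\lambda_ip_i$ we have
$$x=\sum\lambda_i\,i\in[1,n],\qquad y=t+\sigma x,\qquad z=tx+\sigma\sum\lambda_i\,i^2 ,$$
and therefore
$$q=\sigma\Big(\sum\lambda_i\,i^2-x^2\Big)=\sigma\sum\lambda_i\,(i-x)^2 .$$
Since $\sigma n\le1/n<1$, we have $t<y<t+1$. If $p$ lies in no $S_i$ with $i\in B$, then $\frac14\le(i-x)^2<n^2$ for all $i\in B$. In that case
$$N^{-s}=\sigma/5<q<\sigma n^2=N^{1-s},$$
so $p\in C$. This proves $(*)$.

The left side of $(*)$ is a closed polygon and the right side is open. So for small $\delta>0$, the open $\delta$-neighbourhood $K_B$ of the polygon in $\mathbb R^d$ is still contained in the right side. Use the same $\delta$ for all $B$, so that $K_B\subseteq K_{[n]}$.

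Let $F$ consist of the open convex sets $K_B$ with $|B|=n-k$, taken over all $m^2$ cells.

**Step 3. The two properties.**

Each $K_B\in F$ meets the $n-k\ge\varepsilon n$ lines $\ell_i$ with $i\in B$. As $F$ is finite and its members are open, this remains true under every sufficiently small perturbation of $\ell_1,\dots,\ell_n$. Let $L$ be such a perturbation in general position. Then property 1 holds.

Now take any $k$ lines $r_1,\dots,r_k$. By Step 1 they all miss some cell $C$. Consider the sets $K_B$ attached to $C$. Since $r_j$ misses $C$, Step 2 gives
$$r_j\cap K_B\ \subseteq\ \bigcup_{i\in B}S_i\qquad\text{for every nonempty }B\subseteq[n].$$
In particular, the interval $r_j\cap K_{[n]}$ is covered by disjoint open slabs. It therefore lies in a single slab $S_{i_j}$, where $i_j$ is arbitrary if the interval is empty.

Choose $B\subseteq[n]\setminus\{i_1,\dots,i_k\}$ of size $n-k$. For each $j$, the set $r_j\cap K_B$ lies both in $S_{i_j}$ and in $\bigcup_{i\in B}S_i$, so it is empty. Thus all $k$ lines miss $K_B\in F$, and property 2 holds. ∎

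## 3. Complements

The proof is complete, and nothing in this section is needed for it.

**The number of convex sets.** *For fixed ε and any $d\ge3$, the smallest family $F$ satisfying the Theorem has size $2^{\Theta(k)}$, with constants depending only on ε.*

Our family has at most $9k^2\binom nk\le 9k^2\,2^{\lceil k/(1-\varepsilon)\rceil}$ members. For the lower bound, use the standard sampling argument. Let $F$ and $L$ satisfy the Theorem, and choose $k$ lines of $L$ independently and uniformly at random. By property 1, the expected number of members of $F$ missed by all of them is at most $|F|(1-\varepsilon)^k$. By property 2, that number is always at least 1. Hence $|F|\ge(1-\varepsilon)^{-k}$.

Equivalently, if each of $M$ convex sets meets an ε-fraction of a finite set of lines, then $O_\varepsilon(\log M)$ lines pierce them all, and this order of growth is best possible.

**Compact sets.** The members of $F$ can be taken to be polytopes. Once $L$ is fixed, choose a point in each nonempty set $K\cap\ell$ with $\ell\in L$, and replace $K$ by the convex hull of its chosen points. Property 1 is preserved by construction. Property 2 is preserved because the sets only shrink.

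**An explicit thickness.** In Step 2 one may take
$$\delta=\frac{N^{-m}}{10(n+m+2)},$$
which makes $F$ fully explicit. Note that $\delta<\min(\sigma,0.01)$.

To check this value, let $p'$ be within distance $\delta$ of a point $p$ of the polygon, and suppose $p'$ lies in no $S_i$ with $i\in B$. From $t+\sigma\le y(p)\le t+\frac12$ we get $t<y(p')<t+1$. Also $0.49\le|i-x(p)|\le n-1$ for all $i\in B$, so
$$1.2\,N^{-s}\le q(p)\le5(n-1)^2N^{-s}.$$
Finally,
$$|q(p')-q(p)|\le\big(1+|x(p)|+|y(p')|\big)\,\delta\le0.1\,N^{-s}.$$
Hence $N^{-s}<q(p')<N^{1-s}$, and $p'\in C$.

**Credit for the variance identity.** The formula for $q$ in Step 2 is the usual identity for a variance. Bhore, Browne and Zheng [3] use the same identity for convex combinations of points on a parabola, in their lower bounds for weak ε-nets of points.
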